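\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\rk{\mathop{\mathrm{rk}}\nolimits}
\def\Gal{\mathop{\mathrm{Gal}}\nolimits}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\O{\mathcal{O}}
\def\pf{{\indent\textit{Proof.}\ }}
\def\qed{\hfill$\square$}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\vv}{\par\vspace{1ex}}
\renewcommand{\paragraph}{\vv\refstepcounter{para}\indent{\bf\thepara}\ }
\def\sectioning#1{\vv\vv\refstepcounter{section}\indent{\bf\thesection. #1}\vv}

\begin{document}

{\footnotesize\noindent Running head: Rank one in cyclotomic towers \hfill December 2026

\noindent Math.\ Subj.\ Class.\ (2020): 11G05, 11R23, 11U05}

\vspace{2cm}

\begin{center}
{\Large Elliptic curves of stable rank one and

\vv

the Diophantine problem in cyclotomic towers}
\end{center}
\begin{center}
Claude\\
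Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small {\bf Abstract.} For every odd prime $p$ we construct infinitely many elliptic curves that have rank one over $\Q$ and still have rank one over the infinite field $\Q(\mu_{p^\infty})$. As a consequence, Hilbert's Tenth Problem for $\Z[\mu_{p^\infty}]$ stays undecidable after a suitable recursive set of primes of density one is inverted. Both results are unconditional.}
\end{quote}

\vv

{\bf Introduction.}

\vv

Poonen \cite{Poonen} showed that $\Z$ is diophantine in the ring of integers $\O_L$ of a number field $L$ as soon as some elliptic curve $E/\Q$ satisfies
$$ \rk E(\Q)=\rk E(L)=1. \leqno{(\mathrm P)} $$
Cornelissen, Pheidas and Zahidi \cite{CPZ} widened this criterion, and asked for a construction, given $L$, of a curve over $\Q$ whose Jacobian has the same positive rank over $\Q$ and over $L$. Hilbert's Tenth Problem for $\O_L$ has since been settled by Koymans and Pagano \cite{KP} and by Alp\"oge, Bhargava, Ho and Shnidman \cite{ABHS}. These proofs go around (P): they treat one quadratic extension at a time, each with its own abelian variety. Zywina \cite{Zywina} obtained stable rank one for every quadratic extension. Undecidability is now also known for $\Q$ \cite{OpenAI} and for further number fields \cite{BB}.

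Much less is known when $L$ has infinite degree, the basic example being $L=\Q(\mu_{p^\infty})$. Here $E(L)$ is finitely generated for every $E/\Q$, by Kato \cite{Kato}, Rohrlich \cite{Rohrlich} and Ribet \cite{Ribet}. This is enough to define $\Z$ in $\O_L$ (Mazur, Rubin and Shlapentokh \cite{MRS}), but it says nothing about the rank in the low layers of the tower. Iwasawa theory gives criteria for the rank to be constant in a $\Z_p$-tower (see \cite{Ray}, \cite{Lim}), whose hypotheses have to be checked for each $p$. We prove (P) for the whole tower and for all odd $p$.

\vv

{\bf Theorem.} \ {\sl Let $p$ be an odd prime, and let $M$ be the largest subfield of $\Q(\mu_p)$ of $2$-power degree. Let $F$ be an abelian extension of $\Q$, possibly infinite, such that

(i) $\Gal(F/\Q)$ is procyclic, its finite quotients have odd order, and only finitely many primes ramify in $F$;

(ii) $F$ has only one prime above $p$.

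\noindent Then there are elliptic curves $E/\Q$, with infinitely many different non-integral $j$-invariants, such that $E(FM)$ is finitely generated and
$$\rk E(\Q)=\rk E(FM)=1.$$}

If $F$ is the largest subfield of $\Q(\mu_{p^\infty})$ of odd degree, then $FM=\Q(\mu_{p^\infty})$. Moreover, any $F$ satisfying (i) has inert primes, so (ii) holds for some $p$. Thus the theorem also covers any compositum of finitely many $\Z_q$-extensions of $\Q$ with $q$ odd.

Having rank exactly one, and not merely finite rank, lets us carry Poonen's theorem on large subrings of $\Q$ \cite{Poonen2} over to these fields.

\vv

{\bf Proposition.} \ {\sl Let $L$ be a subfield of a field $FM$ as in the theorem. There is a recursive set $S$ of rational primes, of natural density one, such that $(\Z_{>0},+,\times)$ has a diophantine model over $\O_L[S^{-1}]$. In particular, no algorithm decides whether a polynomial over $\Z$ has a zero in this ring.}

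\vv

The use of rank-preserving curves for large subrings of infinite fields goes back to Shlapentokh \cite{Shl}. We stop short of the field $L$ itself: our method does not decide its diophantine problem.

In the proof of the theorem we descend along an isogeny of degree two, whatever $p$ is. A theorem of Washington and Friedman on class numbers confines the Selmer groups over $F$ to a finite layer. Auxiliary primes, chosen in the manner of Mazur and Rubin \cite{MR}, then remove every class that does not come from $\Q$. A rational point is built into the equation, and its remaining bad primes are controlled by a theorem of Green and Tao; this idea is taken from \cite{KP} and \cite{Zywina}. We make these last primes inert in $F$, so that they cannot undo the previous step. The extension $M$ is treated by comparing local conditions for twists, as in \cite{MR2}.

\sectioning{Lemmas on square classes}

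Fix $p$, $M$ and $F$ as in the theorem. A {\sl layer} is a number field $K\subseteq F$. It is totally real, of odd degree, and unramified at $2$. Every $\F_2[\Gal(K/\Q)]$-module is semisimple; in particular, its invariants under a subgroup have a unique stable complement.

Write $k^\times/2$ for $k^\times/k^{\times2}$. Since all degrees are odd:

$\diamond$ for layers $K'\subseteq K$, the group $K'^\times/2$ is the group of $\Gal(K/K')$-invariants of $K^\times/2$;

$\diamond$ for a place $v$ of $K$ above an odd prime $\ell$, the natural map $\Q_\ell^\times/2\to K_v^\times/2$ is an isomorphism.

\noindent We use both identifications freely. Let $K^\dagger$ be the fixed field of the Frattini subgroup of $\Gal(F/K)$. By (i) it is a layer, and a prime of $K$ that is unramified in $F$ is inert in $F$ if and only if it is inert in $K^\dagger$.

\paragraph\label{def} {\bf Definition.} \ Let $\Sigma^+,\Sigma^-$ be disjoint finite sets of odd primes. For a place $v$ of a layer $K$, define subgroups $\Lambda_v^\pm$ of $K_v^\times/2$ by
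$$
\begin{array}{c|cccc}
v & \text{real} & \text{above }\Sigma^+ & \text{above }\Sigma^- & \text{any other}\\ \hline
\Lambda_v^+ & 1 & \text{all} & 1 & \text{even valuation}\\
\Lambda_v^- & \text{all} & 1 & \text{all} & \text{unramified}
\end{array}
$$
Here $\gamma$ is called unramified if $K_v(\sqrt\gamma)/K_v$ is unramified. The two groups are exact annihilators of each other under the Hilbert symbol. Let $S^\pm(K)$ consist of the classes in $K^\times/2$ that lie in $\Lambda_v^\pm$ for all $v$. None of these conditions is affected by an extension of odd degree, so $S^\pm(K')=S^\pm(K)^{\Gal(K/K')}$.

\paragraph\label{dual} {\bf Lemma.} \ {\sl Let $\Pi_\ell$ be the permutation module over $\F_2$ on the places of $K$ above $\ell$. In the Grothendieck group of $\F_2[\Gal(K/\Q)]$,
$$[S^+(K)]-[S^-(K)^\vee]=\sum_{\ell\in\Sigma^+}[\Pi_\ell]-\sum_{\ell\in\Sigma^-}[\Pi_\ell].$$
For $K=\Q$ this stays true if, at finitely many odd primes outside $\Sigma^\pm$, we replace $\Lambda^+_v$ by any subgroup of order two and $\Lambda_v^-$ by its annihilator.}

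\vv

\pf Choose a finite set $\Omega$ of places of $\Q$ that contains $2$, $\infty$ and all primes just mentioned, and such that the ring of $\Omega$-integers of $K$ is principal. Let $Y$ be its unit group modulo squares, and let $W$ be the sum of the $K_v^\times/2$ for $v$ above $\Omega$. By class field theory, $Y$ embeds in $W$ as its own annihilator. Put $\Lambda^\pm=\bigoplus\Lambda_v^\pm$, so that $S^\pm(K)=Y\cap\Lambda^\pm$. This gives an exact sequence
$$0\to S^+(K)\to Y\to W/\Lambda^+\to S^-(K)^\vee\to0.$$
By the unit theorem, $[Y]=\sum_{\ell\in\Omega}[\Pi_\ell]$. The contribution of $\ell\in\Omega$ to $[W/\Lambda^+]$ is $0$ for $\ell\in\Sigma^+$, it is $2[\Pi_\ell]$ for $\ell\in\Sigma^-$, and it is $[\Pi_\ell]$ otherwise. \qed

\paragraph\label{wash} {\bf Lemma.} \ {\sl The number of quadratic extensions of a layer $K$ that are unramified at all finite places is bounded independently of $K$.}

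\vv

\pf The theorem of Washington \cite{Wash} and Friedman \cite{Fried} says the following. Adjoin to an abelian number field the cyclotomic $\Z_q$-extensions for finitely many primes $q$. Then, for any other prime $\ell$, the $\ell$-part of the class number is bounded in the resulting tower.

Let $F'\supseteq F$ be the largest abelian extension of $\Q$ of odd degree that ramifies only where $F$ does. Then $F'(\sqrt{-1})$ is such a tower, with all $q$ odd. Choose a number field $K'\subseteq F'$ containing $K$ such that $K'(\sqrt{-1})$ belongs to this tower. The extensions in question give distinct unramified quadratic extensions of $K'(\sqrt{-1})$, because $[K':K]$ is odd and $K'(\sqrt{-1})/K'$ ramifies at $2$. Now take $\ell=2$. \qed

\paragraph\label{aux} {\bf Lemma.} \ {\sl Let $q_1,\dots,q_4$ be distinct odd primes, different from $p$ and inert in $F$, such that $q_1$ and $q_2$ split completely in $M$. There are disjoint sets $\Sigma^+\supseteq\{q_1,q_2\}$ and $\Sigma^-\supseteq\{q_3,q_4\}$ of the same finite size such that

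(i) all primes in $\Sigma^+$ split completely in $M$;

(ii) the primes in $\Sigma^\pm$ other than the $q_i$ are unramified in $F$, split completely in $\Q^\dagger$, and exceed any given bound;

(iii) for every layer $K$ and both signs, $S^\pm(K)=S^\pm(\Q)$, and this group has order two.}

\vv

\pf Begin with $\Sigma^+=\{q_1,q_2\}$ and $\Sigma^-=\{q_3,q_4\}$. Every layer has only two places above $\Sigma^-$, so $S^-(K)$ is bounded by \ref{wash}. By \ref{dual}, $S^+(K)$ has the same order. Hence there is a layer $K_0\supseteq\Q^\dagger$ such that
$$ S^\pm(K)=S^\pm(K_0)\quad\text{for all layers }K\supseteq K_0. \leqno{(\ast)}$$
Put $G_0=\Gal(K_0/\Q)$. Call a large prime $q$ {\sl admissible} if it splits completely in $K_0$ and the primes of $K_0$ above it are inert in $F$.

Adding an admissible $q$ to either set preserves $(\ast)$. Indeed, $\Gal(K/K_0)$ acts trivially on $\bigoplus_{v|q}K_v^\times/2$. So the stable complement of $K_0^\times/2$ in $K^\times/2$ is locally trivial above $q$, and its intersection with $S^\pm(K)$ does not depend on the conditions imposed there.

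We first enlarge $\Sigma^+$. Let $1\neq\gamma\in S^-(K_0)$. The extensions $K_0(\sqrt\gamma)$, $K_0M$ and $K_0^\dagger$ of $K_0$ are linearly disjoint: the first is unramified above $p$, the second is totally ramified there, both have $2$-power degree, and the third has odd degree. By Chebotarev's theorem, applied to primes of $K_0$ of degree one, there is an admissible $q$ that splits completely in $M$ and has a place above it where $\gamma$ is not a square. Adding $q$ to $\Sigma^+$ replaces $S^-(K_0)$ by a proper subgroup. So we can add $k$ admissible primes, all split completely in $M$, and reach $S^-(K_0)=1$. Adding one more if necessary, we have $k\geq1$. By \ref{dual} and semisimplicity, now
$$S^+(K_0)\cong\F_2[G_0]^k.$$

Next we enlarge $\Sigma^-$. Let $\lambda:S^+(K_0)\to\F_2[G_0]$ be any $G_0$-homomorphism, and let $\lambda_1(\gamma)$ be the coefficient of the identity in $\lambda(\gamma)$. By Kummer theory and Chebotarev's theorem, there is a place $v$ of $K_0$ above a new admissible prime $q$ such that $\gamma\in S^+(K_0)$ is a square at $v$ exactly when $\lambda_1(\gamma)=0$. Then $\gamma$ is a square at all places above $q$ exactly when $\lambda(\gamma)=0$. Thus adding $q$ to $\Sigma^-$ replaces $S^+(K_0)$ by $\ker\lambda$.

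Do this $k-1$ times with $\lambda$ surjective, which leaves $\F_2[G_0]$. Do it once more with $\ker\lambda$ equal to the invariants. Then $S^+(K_0)$ is the trivial module $\F_2$, and by \ref{dual} so is $S^-(K_0)$. Together with $(\ast)$ this proves (iii). \qed

\sectioning{Lemmas on elliptic curves and their twists}

Let $a,b\in\Z$ and $b'=a^2-4b$, and suppose $b'<0$. Consider
$$E:\ y^2=x(x^2+ax+b),\qquad E':\ y^2=x(x^2-2ax+b'),$$
and the isogeny $\varphi:E\to E'$ with kernel generated by $(0,0)$. The discriminant of $E$ is $16b^2b'$. For a field $k\supseteq\Q$, let $D^+(k)\subseteq k^\times/2$ be the image of the homomorphism on $E(k)$ given by $(x,y)\mapsto x$ and $(0,0)\mapsto b$. Define $D^-(k)$ in the same way from $E'$ and $b'$.

\paragraph\label{desc} {\bf Lemma.} \ {\sl (i) For a number field $k$ we have $2^{2+\rk E(k)}=|D^+(k)|\cdot|D^-(k)|$.

(ii) For a local field $k$, the groups $D^+(k)$ and $D^-(k)$ are orthogonal under the Hilbert symbol.

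(iii) The subgroup $\ker\varphi\subset E[2]$ gives an exact sequence
$$k^\times/2\stackrel{\iota}{\longrightarrow}H^1(k,E[2])\stackrel{\rho}{\longrightarrow}k^\times/2,\qquad\text{with }\ker\iota=\langle b'\rangle.$$
If $X(k)$ denotes the Kummer image of $E(k)$, then $\rho(X(k))=D^+(k)$ and $\iota^{-1}(X(k))=D^-(k)$.}

\vv

\pf This is the classical descent by a $2$-isogeny (\cite{Silverman}, X.4), with local duality for (ii). \qed

\paragraph\label{loc} {\bf Lemma.} \ {\sl Let $v$ be a place of a layer $K$, above the place $\ell$ of $\Q$.

(i) If $v$ is real, then $D^+(K_v)=1$ and $H^1(K_v,E[2])=0$.

(ii) Suppose that $\ell\nmid2bb'$, or that $\ell=2$, $a\equiv1\bmod4$ and $b\equiv16\bmod32$. Then $E$ has good reduction, the classes in $D^-(K_v)$ are unramified, and those in $D^+(K_v)$ have even valuation.

(iii) Suppose that $\ell\nmid2a$ is unramified in $K$. If $\ell\,\|\,b'$, then $D^+(K_v)=1$. If $\ell\,\|\,b$, then $D^-(K_v)=1$.}

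\vv

\pf (i) Since $b'<0$, real points have $x\geq0$, and complex conjugation interchanges two points of $E[2]$.

(ii) For $\ell=2$, the substitution $x=4x'$, $y=8y'+4x'$ gives the model
$$y'^2+x'y'=x'^3+\tfrac{a-1}{4}x'^2+\tfrac{b}{16}x',$$
whose discriminant is odd. In all cases $(0,0)$ has non-zero reduction, so $\varphi$ extends to an \'etale isogeny. On points over the residue field its kernel, and hence its cokernel, has order two. So $D^-(K_v)$ is exactly the group of unramified classes. Now use \ref{desc}(ii).

(iii) Let $\ell\,\|\,b'$ and $(x,y)\in E(K_v)$. The element $x^2+ax+b=(x+a/2)^2-b'/4$ is either a non-zero square, or it has valuation one and $x$ is a unit. The latter contradicts the equation of $E$. So $x$ is a square, and so is $b\equiv a^2/4$. The second statement follows by exchanging $E$ and $E'$. \qed

\paragraph\label{twdef} {\bf Definition.} \ Write $[M:\Q]=2^e$. For $1\leq j\leq e$, let $\zeta$ be a primitive $2^j$-th root of unity, put $O=\Z[\zeta]$ and $\pi=1-\zeta$, and choose a surjective character $\chi:\Gal(M/\Q)\to\langle\zeta\rangle$. Let $A_j/\Q$ be the twist of the abelian variety $E\otimes O\cong E^{2^{j-1}}$ by $\chi$ (see \cite{MRSi}). The Weil restriction of $E$ from $M$ to $\Q$ is isogenous to $E\times\prod A_j$, so for any layer $K$,
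$$\rk E(KM)=\rk E(K)+\sum_{j=1}^e\rk A_j(K).$$
The curve $A_1$ is the quadratic twist of $E$ by $p^*=(-1)^{(p-1)/2}p$. For all $j$, the map $Q\mapsto Q\otimes(2/\pi)$ identifies the Galois module $E[2]$ with $A_j[\pi]$. Let $X_j(k)\subseteq H^1(k,E[2])$ be the Kummer image of $A_j(k)/\pi A_j(k)$.

\paragraph\label{tw} {\bf Lemma.} \ {\sl Let $j\geq2$, so that $p\equiv1\bmod4$. Let $v$ be a place of a layer $K$ above a prime $\ell$.

(i) We have $X_j(K_v)=X(K_v)$ if $\ell$ splits completely in $M$; or if $\ell\neq p$ and $E$ has good reduction at $v$; or if $\ell\nmid2p$ and $E$ has type $I_1$ at $v$.

(ii) If $\ell$ is odd and inert in $M$, and $E$ has type $I_2$ at $v$, then all classes in $X_j(K_v)$ are unramified.

(iii) If $\ell=p$, if $E$ has good reduction at $v$, and if $E[2]\subseteq E(K_v)$, then $X_j(K_v)=\langle p\rangle\otimes E[2]$ inside $H^1(K_v,E[2])=(K_v^\times/2)\otimes E[2]$.}

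\vv

\pf (i) In the first case $A_j=E\otimes O$ over $K_v$, and the two Kummer maps agree. In the other cases $\chi$ is unramified at $v$, so the N\'eron model $\mathcal A$ of $A_j$ is the twist of $\mathcal E\otimes O$, where $\mathcal E$ is the N\'eron model of $E$. For good reduction, $\mathcal A[\pi]=\mathcal E[2]$, and by Lang's theorem both images are the flat $H^1$ of this group scheme. For type $I_1$, both models have connected fibres, and both images are the group of unramified classes.

(ii) The geometric component group of $\mathcal A$ is $O/2O$. Since $v$ has odd residue degree, Frobenius acts on it by a primitive $2^j$-th root of unity. The fixed subgroup is therefore $(2/\pi)O/2O$, which lies in $\pi O/2O$ because $\pi^2\mid2$. Over the maximal unramified extension, $\pi$ is surjective on the points of the identity component. So every point of $A_j(K_v)$ is divisible by $\pi$ over that extension.

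(iii) Inertia acts on $A_j[2^\infty]$ through $\chi$, with image $\langle\zeta\rangle$. Hence the $2$-primary torsion of $A_j(K_v)$ is $A_j[\pi]$. As $v\nmid2$, this torsion generates $A_j(K_v)/\pi A_j(K_v)$. For $Q\in E[2]$, we can divide $Q\otimes(2/\pi)$ by $\pi$ to get $Q\otimes(2/\pi^2)$. A Galois element $g$ moves the latter point by $Q\otimes(2/\pi)$ if $\chi(g)$ is an odd power of $\zeta$, and fixes it otherwise. This cocycle is $Q$ times the quadratic character of $K_v(\sqrt p)$. \qed

\sectioning{Proof of the theorem}

Put $\alpha=2p+4$ and $\beta=2p-4$. For integers $U,V$ with $0<\beta^2V<U<\alpha^2V$, put
$$R=\alpha^2V-U,\qquad T=U-\beta^2V,\qquad\text{so that }R+T=32pV.$$
We use the curves of section 2 with
$$a=V(\alpha\beta V-U),\qquad b=16UV^3,\qquad b'=-V^2RT.$$
Since $VR-2a-VT=(\alpha-\beta)^2V^2=64V^2$, the point $(VR,8V^2R)$ lies on $E'$. Hence
$$ UV\in D^+(\Q),\qquad -RT,\ VR\in D^-(\Q). \leqno{(1)}$$

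\paragraph\label{choice} {\bf Choice of the parameters.} \ Let $N$ be the least common multiple of $p$ and the conductor of $\Q^\dagger$; it is odd. Both $\Gamma=\Gal(\Q^\dagger/\Q)$ and $\Gal(M/\Q)$ are quotients of $(\Z/N)^\times$, of coprime orders. Choose a unit $v_0$ modulo $N$ that generates $\Gamma$ and is trivial in $\Gal(M/\Q)$.

Choose an integer $t$ that is a quadratic non-residue modulo every prime factor of $N$, and such that $16-t$ is a non-residue modulo $p$. This is possible, since the number of suitable residues modulo $p$ is $\frac14\bigl(p-(\frac{-1}{p})\bigr)>0$. We impose
$$ U\equiv3,\ \ V\equiv1\bmod4;\qquad U\equiv tv_0,\ \ V\equiv v_0\bmod N. \leqno{(2)}$$
Then $U,R,T$ are prime to $N$, and their classes in $\Gamma$ are fixed.

In a cyclic group of odd order, every element is a product of two generators, and hence also of three. So we can choose $q_1,\dots,q_4$ as in \ref{aux} such that the classes of $U/(q_1q_2)$, $R/q_3$ and $T/q_4$ all generate $\Gamma$. Take $\Sigma^\pm$ as in \ref{aux}, with none of their primes dividing $2N\alpha\beta$. From now on $S^\pm$ and $\Lambda_v^\pm$ refer to these sets. Put
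$$U_0=\prod_{\ell\in\Sigma^+}\ell,\qquad R_0=\prod_{\ell\in\Sigma^-,\ \ell\neq q_4}\ell,\qquad T_0=q_4.$$
Write $S^+(\Q)=\langle n\rangle$ and $S^-(\Q)=\langle m\rangle$ with $n,m$ square-free. Then $1<n\mid U_0$, while $m\equiv1\bmod4$ and $1<|m|\mid R_0T_0$. We claim that infinitely many pairs $(U,V)$ satisfy (2) together with
$$ U=U_0U_1,\quad R=R_0R_1,\quad T=T_0T_1,\qquad \Bigl(\frac nV\Bigr)=\Bigl(\frac m{U_1}\Bigr)=-1, \leqno{(3)}$$
where $U_1,V,R_1,T_1$ are distinct primes, larger than any given bound.

For each $\ell\in\Sigma^\pm$, fix $(U,V)$ modulo $\ell^2$ so that $\ell$ exactly divides the appropriate one of $U,R,T$ and does not divide $V$. The other two are then prime to $\ell$. In doing so we may take for $V$ any unit if $\ell\in\Sigma^+$, and for $U$ any unit if $\ell\in\Sigma^-$. By quadratic reciprocity, we can therefore arrange both symbols in (3).

We have now fixed a class of $(U,V)$ modulo $H=4N(U_0R_0T_0)^2$. On this class, $U/U_0$, $V$, $R/R_0$ and $T/T_0$ are affine-linear forms over $\Z$ in two variables. Their linear parts are pairwise non-proportional, and positive on a common open cone. No prime divides their product identically: for $\ell\mid H$ this holds by construction, and for $\ell\nmid H$ take $V\equiv1$ and $U$ a non-residue modulo $\ell$. For four such forms (a system of complexity at most two), Green and Tao \cite{GT} prove that there are $\gg x^2/(\log x)^4$ points of size at most $x$ where all values are prime. Only $O(x)$ points give two equal values or a value below a given bound. This proves the claim.

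Fix such a pair, with the four primes not dividing $H\alpha\beta$ and unramified in $F$. Their classes generate $\Gamma$, so {\sl all four are inert in $F$}. Moreover $V$ splits completely in $M$. So do the factors of $U_0$; hence $U_1$ is a non-residue modulo $p$, and is inert in $M$. Finally $R\equiv-T\equiv(16-t)V\bmod p$, so
$$ \Bigl(\frac{b}{p}\Bigr)=\Bigl(\frac{UV}{p}\Bigr)=-1,\qquad \Bigl(\frac{b'}{p}\Bigr)=\Bigl(\frac{-RT}{p}\Bigr)=1,\qquad \Bigl(\frac{VR}{p}\Bigr)=-1. \leqno{(4)}$$

The curve $E$ has type $I_2$ at $U_1$ and on $\Sigma^+$, and type $I_1$ at $R_1$, $T_1$ and on $\Sigma^-$. Lemma \ref{loc}(iii) applies at these primes. Lemma \ref{loc}(ii) applies at all other primes except $V$; at $2$ this follows from (2) and $4\mid\alpha\beta$. Call $p,U_1,V,R_1,T_1$ the {\sl special} primes. Every layer has exactly one place above each of them.

\paragraph\label{down} {\bf Descent to $\Q$.} \ {\sl Let $K$ be a layer, fix a sign, and let $B\subseteq K^\times/2$ be a $\Gal(K/\Q)$-stable subgroup that maps into $\Lambda_v^\pm$ at all places not above a special prime. Then $B\subseteq\Q^\times/2$.}

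\vv

Indeed, $\Gal(K/\Q)$ acts trivially on $K_v^\times/2$ when $v$ lies above a special prime. So the stable complement of the invariants of $B$ is locally trivial at these places, and therefore lies in $S^\pm(K)$. By \ref{aux}(iii) it is trivial.

\paragraph\label{three} {\bf Three computations over $\Q$.} \ For $i=0,1,2$, define $S_i^+\subseteq\Q^\times/2$ by the conditions $\Lambda_v^+$ at the non-special places, and by the following conditions at the special primes:
$$
\begin{array}{c|cccc}
 & R_1,\ T_1 & V & U_1 & p\\ \hline
i=0 & 1 & \langle UV\rangle & \text{all} & \text{even valuation}\\
i=1 & 1 & \langle UV\rangle & \text{all} & \text{all}\\
i=2 & 1 & \langle UV\rangle & \text{even valuation} & \langle p\rangle
\end{array}
$$
The last row is used only when $p\equiv1\bmod4$. Define $S_i^-$ by the annihilators of these conditions. By \ref{dual},
$$ \dim S_i^+-\dim S_i^-=-1,\ 0,\ -2\qquad\text{for } i=0,\ 1,\ 2. \leqno{(5)}$$

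At a place $v$ above $V$, the class of $VR$ equals that of $-UV$. The groups $\langle UV\rangle$ and $\langle-UV\rangle$ are exact annihilators of each other there. So (1) and \ref{desc}(ii) give $D^\pm(K_v)=\langle\pm UV\rangle$. Combining this with \ref{loc} and \ref{down}, we find
$$ D^\pm(K)\subseteq S_0^\pm\qquad\text{for every layer }K. \leqno{(6)}$$

(a) {\sl We have $S_0^+=\langle UV\rangle$ and $S_0^-=\langle-RT,VR\rangle$.} \ By (1) and (6), these classes belong to the groups in question. Let $\gamma\in S_0^+$ be square-free. After multiplication by $UV$, we may assume that $\gamma$ is a positive divisor of $U$. It is then a square modulo $V$, and modulo all primes in $\Sigma^-$. Suppose $U_1\mid\gamma$. As $m$ is a square modulo all primes in $\Sigma^+$, reciprocity gives
$$1=\Bigl(\frac{\gamma}{|m|}\Bigr)=\Bigl(\frac m\gamma\Bigr)=\Bigl(\frac m{U_1}\Bigr),$$
against (3). So $\gamma\mid U_0$, and thus $\gamma\in S^+(\Q)=\langle n\rangle$. By (3), $n$ is not a square modulo $V$, so $\gamma=1$. Now (5) gives $\dim S_0^-=2$, and $-RT$, $VR$ are independent.

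\vv

(b) {\sl We have $S_1^-=\langle-RT\rangle$ and $\dim S_1^+=1$.} \ The group $S_1^-$ consists of the elements of $S_0^-$ that are squares at $p$. Apply (4) and (5).

\vv

(c) {\sl If $p\equiv1\bmod4$, then $S_2^-=\langle-RT,p\rangle$ and $S_2^+=1$.} \ The local condition for $S_2^-$ at $p$ is $\langle p\rangle$. We have $S_1^-\subseteq S_2^-$. Also $p\in S_2^-$, because $V$ and the primes in $\Sigma^+$ split in $\Q(\sqrt p)\subseteq M$. Let $\gamma\in S_2^-$. After multiplication by $p$, we may assume that $\gamma$ is a square at $p$. Since $UV\in S_0^+$, the Hilbert symbol $(UV,\gamma)$ is then trivial at all places other than $U_1$. By the product formula it is trivial at $U_1$ too. There $\gamma$ is unramified and $UV$ has odd valuation, so $\gamma$ is a square at $U_1$. Hence $\gamma\in S_1^-$. Finally $S_2^+=1$ by (5).

\paragraph\label{ranks} {\bf The rank over $KM$.} \ Let $K$ be any layer. By (1), (6) and (a) we have $D^\pm(K)=S_0^\pm$. So $\rk E(K)=1$ by \ref{desc}(i). In particular $\rk E(\Q)=1$.

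The twist $A_1$ has coefficients $(p^*a,p^2b)$. Write $D_1^\pm$ for its descent images. Away from $p$ and $V$, lemma \ref{loc} applies to it exactly as to $E$, since $p^*\equiv1\bmod4$. Over $\Q_V$ it is isomorphic to $E$. By (4), the polynomial $x^2+ax+b$ has two roots $x_1,x_2\in\Z_p^\times$, whose product is not a square. For $v\mid p$, the group $D_1^+(K_v)$ contains $p^*x_1$ and $p^*x_2$, so it is all of $K_v^\times/2$. Hence $D_1^-(K_v)=1$ by \ref{desc}(ii). Now \ref{down} gives $D_1^\pm(K)\subseteq S_1^\pm$, and (b) gives $\rk A_1(K)=0$.

Let $j\geq2$. The groups $\rho(X_j(K))$ and $\iota^{-1}(X_j(K))$ are stable under $\Gal(K/\Q)$. By \ref{loc}(i), \ref{tw}(i) and \ref{desc}(iii), they satisfy the same local conditions as $D^+(K)$ and $D^-(K)$, except above $U_1$ and $p$. At these two places $b'$ is a square, so Galois acts trivially on $E[2]$. By \ref{tw}(ii) and (iii), both groups are therefore unramified above $U_1$, and map into $\langle p\rangle$ above $p$. So \ref{down} gives
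$$\rho(X_j(K))\subseteq S_2^+,\qquad \iota^{-1}(X_j(K))\subseteq S_2^-.$$
As $b'<0$, the kernel of $\iota$ has order two. By (c),
$$\dim A_j(K)/\pi A_j(K)\leq\dim S_2^++\dim S_2^--1=1.$$
The left side is the $O$-rank of $A_j(K)$ plus the dimension of $A_j(K)[\pi]=E(K)[2]\neq0$. Hence $A_j(K)$ is finite. By \ref{twdef}, $\rk E(KM)=1$.

\paragraph\label{end} {\bf Passage to the limit.} \ It follows that every $Q\in E(FM)$ has a non-zero multiple in $E(\Q)$. So $\sigma Q-Q$ is torsion for all $\sigma\in\Gal(FM/\Q)$. By Ribet \cite{Ribet}, the torsion of $E$ over the maximal abelian extension of $\Q$ is finite. If its order is $d$, then $dE(FM)\subseteq E(\Q)$, so $E(FM)$ is finitely generated. Finally, the prime $R_1$ divides the denominator of $j(E)$, and it can be taken arbitrarily large. \qed

\sectioning{Proof of the proposition and remarks}

We follow Poonen's construction \cite{Poonen2}. As in the work of Poonen and Shlapentokh \cite{PS}, the model is read off from non-archimedean valuations. Let $E$ be a curve given by the theorem. It has no complex multiplication, and $E(\Q)$ has finite index in $E(L)$.

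\paragraph\label{primes} {\bf The set $S$.} \ Choose two distinct odd primes $q,q'$ of good reduction that split completely in $M$. For a suitable integer $h>0$, the group $hE(L)$ is generated by one point $P\in E(\Q)$, whose $x$-coordinate has a pole at every prime dividing $2bb'qq'$. Write $x_n=x(nP)$. For a prime $r$, let $n_r$ be the order of $P$ modulo $r$, with $n_r=1$ at the poles of $x_1$. Then $r$ divides the denominator of $x_n$ if and only if $n_r\mid n$.

By Silverman \cite{Silverman2}, every large enough integer has the form $n_r$. After replacing $h$ by a multiple, we may assume that every $n\geq2$ does. Let $r(n)$ be the least prime $r$ with $n_r=n$. Using Dirichlet's theorem, choose a computable increasing sequence of primes $\ell_1,\ell_2,\dots$ with
$$v_q(\ell_i-1)=i,\qquad v_{q'}(\ell_i-1)=i^2.$$
Let $S$ consist of all primes except the $r(\ell_i\ell_j)$ with $i\leq j$, and the $r(\ell)$ with $\ell$ a prime not in the sequence. Membership of $r$ in $S$ can be decided after computing $n_r$, so $S$ is recursive. For $n\geq1$ we have
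$$ x_n\in\Z[S^{-1}]\iff n\in\{1,\ell_1,\ell_2,\dots\}. \leqno{(7)}$$

Next we show that $S$ has density one. For large $r$ we have $n_r\leq|E(\F_r)|\leq2r$. As $\ell_i>q^i$, only $O((\log x)^2)$ primes $r(\ell_i\ell_j)$ lie below $x$. To count the primes $r(\ell)$, fix large bounds $B<B'$. By Serre's open image theorem \cite{Serre}, Galois maps onto the product of the groups $\mathrm{GL}_2(\F_s)$ for the primes $s$ with $B<s<B'$. In each factor, a proportion of at least $1/s$ of the matrices have eigenvalue $1$. So the primes $r$ for which no such $s$ divides $|E(\F_r)|$ have density at most $\prod_s(1-1/s)$. For any other prime $r=r(\ell)\leq x$, either $\ell<B'$ or $\ell\leq2x/B$. Hence the $r(\ell)$ have upper density at most $\prod_s(1-1/s)+2/B$. Let first $B'$ and then $B$ tend to infinity.

\paragraph\label{defs} {\bf Two diophantine relations.} \ Put $\mathcal R=\O_L[S^{-1}]$, and take distinct primes $r,r'\notin S$. As in Denef and Lipshitz \cite{DL}, an element $z\in\mathcal R$ is non-zero if and only if it divides $(ru-1)(r'w-1)$ for some $u,w\in\mathcal R$. (Write $(z)$, in a number field, as the product of an ideal prime to $r$ and an ideal prime to $r'$.) So we may use variables ranging over $L$ in diophantine definitions over $\mathcal R$.

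We also need to test whether a {\sl rational} number $z$ is integral at $q$, using variables in $L$. Let $\mathcal H$ be the quaternion algebra over $\Q$ ramified exactly at $q$ and $\infty$, and put $d=q^{-1}+(q-1)z^2>0$. Then
$$ v_q(z)\geq0\iff \text{some pure quaternion in $\mathcal H\otimes L$ has square $-d$.} \leqno{(8)}$$
If $v_q(z)\geq0$, then $v_q(d)=-1$, so $\Q(\sqrt{-d})$ embeds in $\mathcal H$. If $v_q(z)<0$, then $-d$ is a non-zero square in $\Q_q$. Every number field in $L$ has odd local degrees above $q$, so $\mathcal H$ stays a division algebra over its completions there. In a quaternion division algebra, the square of a pure quaternion is never a non-zero square of the centre. This proves (8). The same holds for $q'$.

\paragraph\label{model} {\bf The model.} \ Since $\mathcal R\cap\Q=\Z[S^{-1}]$, it follows from (7) that
$$\{x_{\ell_i}:i\geq1\}=\{x\in\mathcal R:\ x\neq x_1\ \text{and}\ (x,y)\in hE(L)\text{ for some }y\in L\}.$$
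This set is diophantine over $\mathcal R$. Let $x_{\ell_i}$ represent the positive integer $i$, and put $\xi_i=x_{\ell_i}/x_1-1\in\Q$.

Let $v$ be $v_q$ or $v_{q'}$, and let $\psi_n$ be the $n$-th division polynomial evaluated at $P$. As $P$ lies in the formal group at $v$, we have $v(\psi_n)=v(n)+\frac12(n^2-1)v(x_1)$. The identity $x_n-x_1=-\psi_{n+1}\psi_{n-1}/\psi_n^2$ then gives $v(\xi_i)=v(\ell_i-1)$. That is, $v_q(\xi_i)=i$ and $v_{q'}(\xi_i)=i^2$. Therefore
$$i+j=k\iff v_q\Bigl(\frac{\xi_i\xi_j}{\xi_k}\Bigr)=0,\qquad
ij=k\iff v_{q'}\Bigl(\frac{\xi_{i+j}\,\xi_k\,\xi_1}{\xi_i\,\xi_j\,\xi_{k+1}}\Bigr)=0.$$
By (8), applied to each quotient and its inverse, addition is diophantine, and then so is multiplication. All coefficients can be taken in $\Z$. A system of equations over $L$ combines into a single one by means of the form $X^3-2Y^3$, since $L$ is abelian. The proposition now follows from the undecidability of Hilbert's Tenth Problem over $\Z$ \cite{Davis}. \qed

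\vv

{\bf Remarks.} \ (i) Some restriction on the field is to be expected in the theorem. Every elliptic curve over $\Q$ has root number $+1$ over $\Q(\sqrt{-1},\sqrt{41},\sqrt{73})$ \cite{DD}, so the parity conjecture rules out (P) for this abelian field.

(ii) We used that $F$ is procyclic in order to have inert primes in \ref{down}. We used that $p$ is odd in order to keep the tower unramified at $2$. The field $\Q(\mu_{2^\infty})$ is not covered.

(iii) Can one take for $S$ the set of all primes? For number fields, the method of \cite{BB} combines a curve of rank one with a height bound for an auxiliary variable. The theorem gives curves of rank one over $\Q(\mu_{p^\infty})$, but we have no such height bound that is uniform in the layer.

\begin{small}
\def\refname{\normalsize References}
\end{small}

\end{document}
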